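\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}

\begin{document}

\title{Global Weak Solutions with Arbitrarily Large Data\\ for a Model of Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $2\times2$ Hadeler--Kuttler system for granular flow, in the
form studied by Amadori and Shen, has a global weak solution whenever the
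initial thickness of the moving layer and the initial deviation from the
critical slope lie in $\LL^1\cap\LL^2$. Earlier global results for
discontinuous solutions require a thin moving layer, or concern the slow
erosion limit. Here we assume no smallness, no bound on the total variation and
no strict hyperbolicity. The solutions are vanishing viscosity limits, and the
total mass exchanged between the layers is finite. For positive data in the
erosion regime the convergence is strong and the convex entropy inequalities
hold. The proof rests on three explicit families of entropies and on a
reduction argument for Young measures with unbounded support.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the system of balance laws
\begin{equation}\label{sys}
\left\{\begin{aligned}
h_t-(hp)_x&=(p-1)h,\\
p_t+\big((p-1)h\big)_x&=0,
\end{aligned}\right.\qquad t\ge0,\quad x\in\R,
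\end{equation}
with initial data
\begin{equation}\label{init}
h(0,x)=\bar h(x)\ge0,\qquad p(0,x)=1+\bar q(x).
\end{equation}
Throughout we write
\[
q\doteq p-1,\qquad s\doteq h+q,\qquad U\doteq(h,q),\qquad q_\pm\doteq\max\{\pm q,0\}.
\]
The characteristic speeds $a\le b$ are determined by
\begin{equation}\label{char}
(\lambda-a)(\lambda-b)=\lambda(1+\lambda)-(1+\lambda)h+\lambda q .
\end{equation}
For $h>0$ one has $a<0<b$, and $1+a$ has the sign of $-q$. The two speeds
coincide at $h=p=0$. Genuine nonlinearity fails on the lines $h=0$ and $q=0$.

The system comes from the model of Hadeler and Kuttler \cite{HK},
\begin{equation}\label{HK}
h_t=(hu_x)_x-(1-|u_x|)h,\qquad u_t=(1-|u_x|)h ,
\end{equation}
which takes the form \eqref{sys} when $p=u_x\ge0$. Here $u$ is the height of a
bed of grains at rest, and $h$ is the thickness of a layer rolling over it with
velocity $-p$. The rolling grains erode the bed where $p>1$ and settle on it
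where $p<1$.

Shen \cite{Shen} found global smooth solutions of \eqref{sys} for a special
class of data. Amadori and Shen \cite{AS1} constructed global entropy solutions
for $\bar h,\bar q\in\LL^1\cap BV$ with $\inf\bar q>-1$, provided that
$\|\bar h\|_{\LL^\infty}$ is small in terms of the other bounds; see also
\cite{BD}. Ancona, Caravenna and Christoforou \cite{ACC} proved the $\LL^1$
stability of these solutions when $p$ is also close to $1$. As
$\|h\|_{\LL^\infty}\to0$ one obtains the slow erosion equation \cite{AS2}
\[
q_t+\Big(\frac{q}{1+q}\,\exp\int_x^0\frac{q}{1+q}\,dy\Big)_x=0 .
\]
Its well-posedness was established in \cite{AS3}, which is the starting point
of the present work, and was studied further in \cite{CGS,BS}. Thus the theory
of discontinuous solutions has been confined to thin moving layers. To our
knowledge, global existence for a thick layer was open even for general smooth,
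compactly supported $\bar h,\bar q$; compare the account in \cite{AGK}.

There are several obstacles. The speed $b$ is unbounded, the source is quadratic
and not dissipative, and no bounded invariant region is available. Near $h=p=0$
the principal part of \eqref{sys} is, to leading order, the deposition system of
T\'oth and Werner \cite{TW}, who raised the question of $\LL^\infty$ bounds for
it.

We remove the assumptions of smallness and bounded variation altogether.
Solutions are understood as follows.

\begin{definition}\label{def}
A function $U=(h,q)$ is a \textbf{global weak solution} of
\eqref{sys}--\eqref{init} if
\begin{itemize}
\item[\bf(H1)] $h\ge0$ and $U\in\LL^2_{loc}([0,\infty)\times\R)$; the map
$t\mapsto U(t)$ is bounded in $\LL^1(\R)$ and continuous in the sense of
distributions, with $U(0)=\bar U\doteq(\bar h,\bar q)$;
\item[\bf(H2)] the equations \eqref{sys} hold in the sense of distributions.
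\end{itemize}
\end{definition}

We obtain them as limits of the solutions $U^\ve=(h^\ve,q^\ve)$ of
\begin{equation}\label{visc}
h_t-\big((1+q)h\big)_x=qh+\ve h_{xx},\qquad q_t+(qh)_x=\ve q_{xx},\qquad
U(0)=\bar U^\ve ,
\end{equation}
where $0<\ve\le1$. The data $\bar U^\ve$ are any Schwartz functions with
$\bar h^\ve>0$ which are bounded in $\LL^1\cap\LL^2$ and converge to $\bar U$ in
that space. Our main result is the following.

\begin{theorem}\label{th1}
Let $\bar h,\bar q\in\LL^1(\R)\cap\LL^2(\R)$, with $\bar h\ge0$. Then
\eqref{visc} has a global smooth solution for each $\ve$. Every sequence
$\ve\to0$ has a subsequence along which
\begin{equation}\label{conv}
U^\ve\rightharpoonup U\ \text{ in }\LL^2_{loc},\qquad
q^\ve h^\ve\to qh\ \text{ in }\LL^1_{loc},\qquad
U^\ve\to U\ \text{ a.e. on }\{qh\ne0\},
\end{equation}
where $U$ is a global weak solution of \eqref{sys}--\eqref{init}. With
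$K\doteq\|\bar h\|_{\LL^1}\exp\|\bar q_+\|_{\LL^1}$, one has for all $t\ge0$
\begin{equation}\label{glob}
\|q_\pm(t)\|_{\LL^1}\le\|\bar q_\pm\|_{\LL^1},\qquad
\|h(t)\|_{\LL^1}\le K,\qquad
\int_0^\infty\!\!\int_\R|q|h\,dx\,dt\le2K .
\end{equation}
\end{theorem}

The bed is recovered as $u=x+\int_{-\infty}^xq\,dy$, and it satisfies $u_t=-qh$.
By \eqref{glob}, $u(t)-u(0)$ converges in $\LL^1(\R)$ as $t\to\infty$. Hence an
avalanche of any size leaves behind a final profile.

An \emph{entropy pair} for \eqref{sys} is a solution $(\eta,Q)$ of
\begin{equation}\label{ent}
Q_h=-(1+q)\eta_h+q\eta_q,\qquad Q_q=h(\eta_q-\eta_h).
\end{equation}
In the erosion regime we can say more about the limit.

\begin{theorem}\label{th2}
In the setting of Theorem~\ref{th1}, assume that $\bar h>0$ and $\bar q>0$ a.e.,
and choose $\bar q^\ve>0$. Then $h>0$ and $q>0$ a.e., and $U^\ve\to U$ in
$\LL^r_{loc}$ for $1\le r<2$. Moreover
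\begin{equation}\label{entineq}
\int_0^\infty\!\!\int_\R\big[\eta(U)\psi_t+Q(U)\psi_x+qh\,\eta_h(U)\psi\big]dx\,dt
+\int_\R\eta(\bar U)\psi(0,x)\,dx\ge0
\end{equation}
for all $0\le\psi\in C_c^\infty([0,\infty)\times\R)$ and every $C^2$ entropy pair
on $\{h>0,\,q>0\}$ such that $\eta$ is convex and
$|\eta|+|Q|+|qh\eta_h|\le C(1+h)(1+q)$.
\end{theorem}

This class contains strictly convex entropies, for instance
$\int_0^\infty\exp(-\theta-h\tanh\theta-q\coth\theta)\,d\theta$.

The results have three limitations. First, we make no claim of uniqueness.
Second, for general data our admissibility criterion is the vanishing viscosity
limit itself. We do not exclude oscillations of $U^\ve$ along the lines $h=0$
and $q=0$, and we prove \eqref{entineq} only under the assumptions of
Theorem~\ref{th2}. Third, \eqref{sys} does not preserve the condition $p\ge0$,
because $p_t+hp_x=h_x$ where $p=0$. Theorem~\ref{th1} solves \eqref{sys} whatever
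the sign of $p$, and it solves \eqref{HK} as long as $p\ge0$. By \eqref{glob},
this is the case for all time if $\bar q\ge0$.

The proof uses compensated compactness, due to Tartar \cite{Tar} and Murat
\cite{Mur} and first applied to $2\times2$ systems by DiPerna \cite{DiP}.
Unbounded solutions were treated in \cite{She} for elasticity and in
\cite{LW,CP} for gas dynamics. Umbilic points were treated in \cite{CK}, under
$\LL^\infty$ bounds. We borrow the following ideas.
\begin{itemize}
\item Testing the commutation relation with entropies of disjoint supports goes
back to Serre \cite{Ser}.
\item Our oscillating entropies are analogues, with imaginary exponent, of those
of Lax \cite{Lax} used in \cite{DiP}. We combine them through the Pl\"ucker
identity, a relative of the three-term identity of Lions, Perthame and
Souganidis \cite{LPS}.
\item The explicit entropies are modeled on the generating functions of
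conservation laws for integrable hydrodynamic systems \cite{Ben,Pav}.
\item The source is controlled by an interaction functional of the kind used by
Bony \cite{Bon}. The fact that $q$ and $h$ travel at different speeds is also
exploited in \cite{AS1}.
\end{itemize}

Section~\ref{sec:red} introduces the entropies and classifies the probability
measures which satisfy the commutation relation. Section~\ref{sec:ex} derives the
a priori bounds and proves Theorems~\ref{th1} and~\ref{th2}. The estimates on the
entropies are collected in the Appendix.

\section{Reduction of a given Young measure}\label{sec:red}

This section takes place in the state space $\Omega\doteq\{h\ge0,\ q\in\R\}$. We
set $\Omega_\pm\doteq\{h>0,\ \pm q>0\}$, and refer to $\{h=0\}$ and $\{q=0\}$ as
the axes. We shall use the functions
\[
N\doteq1+h^2+q^2,\qquad \Gamma\doteq q_+hs+q_-h\log_+h\ \ge0,
\]
where $\log_+=\max\{\log,0\}$. For $h>0$ we also define the quadratic forms
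\[
D_0\doteq ds^2+\frac{dh^2}{h},\qquad
D\doteq D_0+\min\Big\{1+h,\frac1{|q|}\Big\}\,dq^2,\qquad ds=dh+dq .
\]
The value of a form $D$ on a vector $v$ is written $D[v]$.

For $j\in\{+,-,0\}$, the following table defines an interval $\I_j$, three
functions of $\theta\in\I_j$, and a set $\Sigma_j$ of exceptional values.
\[
\begin{array}{c|c|c|c|c|c}
j&\I_j&\alpha&\beta&\lambda&\Sigma_j\\ \hline
+&(0,\infty)&\tanh\theta&\coth\theta&-\cosh^2\theta&\{0\}\\
-&(0,\pi/2)&\tan\theta&-\cot\theta&-\cos^2\theta&\{0,\pi/2\}\\
0&(0,\infty)&\coth\theta&\tanh\theta&\sinh^2\theta&\{0\}
\end{array}
\]
In each case $\lambda'\neq0$ and
\begin{equation}\label{ids}
\alpha'=-\frac1\lambda,\qquad\beta'=\frac1{1+\lambda},\qquad
\alpha\beta'=-\alpha'\beta=\alpha-\beta .
\end{equation}
Define the phase
\[
\Theta=\Theta_j(\theta;U)\doteq\theta+h\,\alpha(\theta)+q\,\beta(\theta).
\]
By \eqref{char} and \eqref{ids}, its derivative in $\theta$ is
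\begin{equation}\label{dTheta}
\Theta'=\frac{(\lambda-a)(\lambda-b)}{\lambda(1+\lambda)} .
\end{equation}
The following facts can be read off from these formulas.
\begin{itemize}
\item[\bf(P1)] If $j=\pm$ and $\pm q\ge0$, then $\Theta>0$. If $j=\pm$ and
$\pm q<0$, then $\Theta$ increases from $-\infty$ to a limit in
$[\pi/2,\infty]$. Both statements include the case $h=0$.
\item[\bf(P2)] Let $U\in\Omega_\sigma$ with $\sigma=\pm$, and let
$j\in\{\sigma,0\}$. Then $\Theta\to+\infty$ at both ends of $\I_j$. Its only
critical point $\theta_c$ is a nondegenerate minimum. One has
$\lambda(\theta_c)=a$ if $j=\sigma$, and $\lambda(\theta_c)=b$ if $j=0$.
\end{itemize}
In case (P2), let $X_j(U)\doteq\Theta(\theta_c)$ be the minimum value, and let
$\mu$ be the characteristic speed different from $\lambda(\theta_c)$. The
functions $W\doteq X_\sigma$ and $Z\doteq X_0$ are Riemann invariants on
$\Omega_\sigma$.

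Let $G\in C_c^\infty(\R)$, with $0\notin\supp G$ if $j=\pm$. For $h>0$ define
$P_j[G]=(\eta,Q)$ by
\begin{equation}\label{pair}
\eta\doteq\int_{\I_j}G(\Theta)\,d\theta,\qquad
Q\doteq h\int_{\I_j}G(\Theta)\,\alpha'\,d\theta .
\end{equation}
In case (P2), the relation $h=-ab$ and \eqref{dTheta} give
$h\alpha'-\mu=-\mu\frac{1+\lambda}{\lambda-\mu}\Theta'$. If $G=g'$ with $g$
compactly supported, an integration by parts therefore yields
\begin{equation}\label{Lambda}
Q-\mu\eta=\int_{\I_j}g(\Theta)\,\Lambda\,d\theta,\qquad
\Lambda\doteq-\frac{\mu(1+\mu)\lambda'}{(\lambda-\mu)^2}.
\end{equation}
Note that $\Lambda$ has a constant strict sign on $\I_j\times\Omega_\sigma$. The
next statement is proved in the Appendix.

\begin{proposition}\label{prop:pairs}
\begin{itemize}
\item[(i)] The pair \eqref{pair} solves \eqref{ent} on $\Omega_+\cup\Omega_-$ and
extends continuously to $\Omega$. The formula for $\eta$ remains valid at $h=0$.
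If $\supp G\subset[-R,R]$, then $|\eta|+|Q|\le C_R\|G\|_\infty$. Moreover $Q$ is
constant on $\{h=0\}$, $Q+\eta$ is constant on $\{q=0\}$, and
\[
\eta(0,0)=\int_{\I_j}G(\xi)\,d\xi,\qquad
(Q+\eta)(0,0)=\begin{cases}\int_0^\infty G(\xi)\,d\xi&\text{if }j=\pm,\\ 0&\text{if }j=0.\end{cases}
\]
\item[(ii)] On $\{h>0\}$ the pair is smooth up to $q=0$ from either side, and
\[
|\nabla\eta\cdot v|^2+|\nabla^2\eta[v]|\le C\,D[v],\qquad v\in\R^2 .
\]
There are constants $c_\pm$ such that $\eta-c_+q_+-c_-q_-$ is $C^1$ on $\{h>0\}$.
\item[(iii)] Let $\phi\in C_c^\infty(\R\setminus\Sigma_j)$. In case {\rm(P2)}, for
all $k\ge1$,
\[
\Big|\int_{\I_j}\phi(\Theta)e^{ik\Theta}d\theta\Big|\le\frac{C}{\sqrt k},\qquad
\Big|\int_{\I_j}\phi(\Theta)e^{ik\Theta}\Lambda\,d\theta\Big|\le\frac{CN}{\sqrt k},
\]
with $C$ independent of $U$ and $k$.
\end{itemize}
\end{proposition}

Let $\E$ be the linear span of the pairs \eqref{pair} and of the constant pairs,
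and let $\E_0\doteq\{P\in\E:\ P(0,0)=0\}$. Write
$P_1\wedge P_2\doteq\eta_1Q_2-\eta_2Q_1$. Part (i) has two consequences:
\begin{gather}
P_1\wedge P_2=0\ \text{ on both axes, if }P_1,P_2\in\E_0;\label{axes}\\
P_j[g']\in\E_0\ \text{ if }g\in C_c^\infty(\R\setminus\Sigma_j).\label{inE0}
\end{gather}

\begin{theorem}\label{th:red}
Let $\nu$ be a probability measure on $\Omega$, and write
$\av f=\int f\,d\nu$. Assume that $\av N<\infty$ and that
\begin{equation}\label{tartar}
\av{P_1\wedge P_2}=\av{P_1}\wedge\av{P_2}\qquad\text{for all }P_1,P_2\in\E .
\end{equation}
Then $\nu$ is a Dirac mass, or it is concentrated on one of the two axes.
\end{theorem}

\begin{proof}
Fix nonzero functions $G_1,G_2\ge0$ in $C_c^\infty(-\infty,0)$, with $\supp G_1$
strictly to the left of $\supp G_2$. By (P1), the pair $P_\mp[G_i]$ vanishes where
$\pm q\le0$, and its first component is positive where $\pm q>0$. In particular it
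belongs to $\E_0$.

\paragraph{Measures carried by the axes.}
Suppose that $\nu(\Omega_+\cup\Omega_-)=0$. Let $P_1=P_+[G_1]+P_-[G_1]$ and
$P_2=P_0[G]-P_0[G](0,0)$, where $G$ is nonincreasing on $[0,\infty)$ and
$G(0)>0$. The flux $Q_1$ vanishes on both axes, and $Q_2$ vanishes on $\{h=0\}$.
For $h>0$,
\[
Q_2(h,0)=-\eta_2(h,0)=\int_0^\infty\big[G(\theta)-G(\theta+h\coth\theta)\big]d\theta
\ge\int_0^hG(\xi)\,d\xi>0 .
\]
By \eqref{axes} and \eqref{tartar}, $\av{\eta_1}\av{Q_2}=0$. If $\av{\eta_1}=0$,
then $\nu$ is carried by $\{q=0\}$. If $\av{Q_2}=0$, it is carried by $\{h=0\}$.

From now on we assume that $\nu(\Omega_\sigma)>0$ for some $\sigma=\pm$, and we
show that $\nu$ is a Dirac mass.

\paragraph{Separation of erosion and deposition.}
Let $P_i=P_{-\sigma}[G_i]$, $i=1,2$. On $\Omega_\sigma$, the ratios $Q_i/\eta_i$
are averages of the strictly monotone function $h\alpha'$ over two disjoint
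intervals. By (P1) these intervals always come in the same order. Hence
$P_1\wedge P_2$ has a constant strict sign on $\Omega_\sigma$, and it vanishes
elsewhere. By \eqref{tartar}, the vectors $\av{P_1},\av{P_2}$ form a basis of
$\R^2$. We deduce the following rule, for $P=(\eta,Q)\in\E$:
\begin{equation}\label{rule}
Q(0,0)=0\ \text{ and }\ P=0\ \ \nu\text{-a.e. in }\Omega_\sigma
\qquad\Longrightarrow\qquad\av P=0 .
\end{equation}
Indeed, $P_i$ vanishes where $\sigma q\le0$, and both fluxes vanish where $h=0$.
So $P\wedge P_i=0$ $\nu$-a.e., and $\av P\wedge\av{P_i}=0$ for $i=1,2$.

Applying \eqref{rule} to $P_\sigma[G_1]$ gives $\nu\{\sigma q<0\}=0$. In view of
\eqref{axes},
\begin{equation}\label{tartar0}
\int_{\Omega_\sigma}P\wedge\tilde P\,d\nu=\av P\wedge\av{\tilde P}
\qquad\text{for all }P,\tilde P\in\E_0 .
\end{equation}
By bilinearity this also holds for complex combinations of such pairs.

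\paragraph{High frequencies.}
Fix $j\in\{\sigma,0\}$ and write $X=X_j$. For a real function
$\phi\in C_c^\infty(\R\setminus\Sigma_j)$, let $P^\phi=(\eta,Q)=P_j[g']$ with
$g(\xi)=\phi(\xi)e^{ik\xi}$. At a fixed point $U\in\Omega_\sigma$, the stationary
phase formula and \eqref{Lambda} give, as $k\to\infty$,
\[
\eta=ik^{1/2}\big(\zeta\,\phi(X)+o(1)\big),\qquad
Q-\mu\eta=k^{-1/2}\big(\zeta\,\Lambda(\theta_c)\,\phi(X)+o(1)\big),
\]
where $\zeta=(2\pi/\Theta''(\theta_c))^{1/2}e^{i(kX+\pi/4)}$. A wedge product does
not change if $Q$ is replaced by $Q-\mu\eta$ in both factors. Therefore
\[
P^\phi\wedge\overline{P^\phi}\ \longrightarrow\ i\gamma\,\phi(X)^2,\qquad
\gamma(U)\doteq\frac{4\pi\Lambda(\theta_c)}{\Theta''(\theta_c)},
\]
and $\gamma$ has a constant strict sign on $\Omega_\sigma$. If $\psi$ is a second
such function and $\phi\psi\equiv0$, then the wedge products of $P^\phi$ or
$\overline{P^\phi}$ with $P^\psi$ or $\overline{P^\psi}$ tend to zero. By
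Proposition~\ref{prop:pairs}(iii), all these products are bounded by $CN$. So we
may pass to the limit on the left of \eqref{tartar0}.

Any four vectors of $\mathbb C^2$ satisfy the Pl\"ucker identity
\[
(V_1\wedge V_2)(V_3\wedge V_4)=(V_1\wedge V_3)(V_2\wedge V_4)-(V_1\wedge V_4)(V_2\wedge V_3).
\]
We apply it to the averages of
$P^\phi,\overline{P^\phi},P^\psi,\overline{P^\psi}$. Using \eqref{inE0} and
\eqref{tartar0}, and letting $k\to\infty$, we find
\[
\int_{\Omega_\sigma}\gamma\,\phi(X)^2\,d\nu\cdot
\int_{\Omega_\sigma}\gamma\,\psi(X)^2\,d\nu=0\qquad\text{whenever }\phi\psi\equiv0 .
\]
Thus the image of $\nu|_{\Omega_\sigma}$ under $X_j$ has at most one point of its
support outside $\Sigma_j$. Since $W>0$, there are numbers $W_0,Z_0$ such that
\begin{equation}\label{corners}
W\in\{W_0,\pi/2\},\qquad Z\in\{Z_0,0\}\qquad\nu\text{-a.e. in }\Omega_\sigma .
\end{equation}

\paragraph{At most three atoms.}
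The map $(W,Z)$ is injective on $\Omega_\sigma$. To see this, note that
$\nabla X_j=(\alpha,\beta)(\theta_c)$. By \eqref{ids}, $\nabla W$ and $\nabla Z$
are nonzero multiples of $(1+a,a)$ and $(1+b,b)$, so they are linearly
independent. Furthermore $W$ increases strictly with $h$ and with $|q|$, and
$W\ge2\sqrt{h|q|}$. Each level set of $W$ is therefore a smooth graph $h=h(q)$
over an interval, and $Z$ is strictly monotone along it.

If $q\ge-1$, then $\Theta_0>\theta-\tanh\theta>0$. If $q<-1$, then
$\Theta_->\theta+\cot\theta>\pi/2$. Hence at each point of $\Omega_\sigma$,
\begin{equation}\label{dich}
\text{either }\ Z>0,\qquad\text{or }\ \sigma=-\ \text{ and }\ W>\pi/2 .
\end{equation}
In particular $(W,Z)\ne(\pi/2,0)$. By \eqref{corners},
$\nu|_{\Omega_\sigma}=\sum_{i=1}^n\nu_i\delta_{U_i}$, with distinct points $U_i$,
weights $\nu_i>0$, and $1\le n\le3$.

\paragraph{Exactly one atom.}
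We claim that $P\mapsto(P(U_1),\dots,P(U_n))$ maps $\E_0$ onto $\R^{2n}$. Granting
this, the left side of \eqref{tartar0} is a bilinear form of rank $2n$. The right
side has rank at most $2$, so $n=1$.

Suppose that $\sum_i\ell_i(P(U_i))=0$ for all $P\in\E_0$, where the linear forms
$\ell_i$ are not all zero. Discard the points with $\ell_i=0$. The remaining
values $(W,Z)(U_i)$ are at most three distinct corners of the rectangle
\eqref{corners}. So we can choose one of the points, say $U_1$, and an index
$j\in\{\sigma,0\}$, such that $\xi_1\doteq X_j(U_1)$ differs from the other values
$X_j(U_i)$.

Take a nonzero $g\ge0$ in $C_c^\infty(0,1)$ and put
$g_\delta(\xi)=g((\xi-\xi_1)/\delta)$. For small $\delta>0$ we have
$P=P_j[g_\delta']\in\E_0$, by \eqref{inE0}. At the other points $\xi_1$ is not a
critical value of $\Theta$, and one integration by parts gives
$P(U_i)=O(\delta)$. At $U_1$ we substitute $\theta=\theta_c+\sqrt\delta\,\tau$.
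With $c=\Theta''(\theta_c)/2$, we obtain as $\delta\to0$
\begin{align*}
\delta^{1/2}\eta&\to\int_\R g'(c\tau^2)\,d\tau
=\frac1{2\sqrt c}\int_0^1g(z)z^{-3/2}dz\ne0,\\
\delta^{-1/2}(Q-\mu\eta)&\to\Lambda(\theta_c)\int_\R g(c\tau^2)\,d\tau\ne0 .
\end{align*}
Since $\ell_1(P(U_1))=O(\delta)$, this forces $\ell_1=0$. The contradiction
proves the claim.

\paragraph{No mass on the axes.}
Apply \eqref{rule} to $P_\sigma[G]$, where $G\ge0$ is nonzero and supported in
$(0,\min\{W(U_1),\pi/2\})$. Its first component is nonnegative, and it is
positive on $\{q=0\}$. Hence $\nu\{q=0\}=0$.

It remains to consider the half-line $\{h=0,\ \sigma q>0\}$. According to
\eqref{dich}, we can choose $j$ and a nonzero test function $g\ge0$ in one of two
ways:
\[
j=0,\quad\supp g\subset(0,Z(U_1));\qquad\text{or}\qquad
j=\sigma=-,\quad\supp g\subset(\pi/2,W(U_1)).
\]
Rule \eqref{rule} applies to $P_j[g']$, so $\av\eta=0$. On the half-line the phase
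is $\theta+q\tanh\theta$ in the first case, and $\theta+|q|\cot\theta$ in the
second. In both cases $\Theta''$ has the strict sign $-\sigma$. Also
$\Theta'\ne0$ on the support of $g(\Theta)$. This is clear for $q>0$. For $q<0$ it
follows from convexity, since $\Theta(0+)=0$ in the first case and
$\Theta(\frac\pi2-)=\frac\pi2$ in the second. Consequently
\[
\eta(0,q)=\int_{\I_j}g(\Theta)\,\frac{\Theta''}{(\Theta')^2}\,d\theta
\]
has a constant strict sign on the half-line. Since $\eta(U_1)=0$, the half-line
carries no mass. We conclude that $\nu=\delta_{U_1}$.
\end{proof}

\section{Global solutions of the system}\label{sec:ex}

Subsection~\ref{ss:visc} gives bounds on the viscous solutions which do not
depend on $\ve$. In Subsection~\ref{ss:lim} we pass to the limit and prove
Theorem~\ref{th1}. Theorem~\ref{th2} is proved in Subsection~\ref{ss:ero}.

\subsection{A priori bounds for the viscous solutions}\label{ss:visc}

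Let $M$ bound the norms of the data $\bar U^\ve$ in $\LL^1$ and $\LL^2$. For
$0<\kappa\le1/2$ and $x_0\in\R$, introduce the weight
\[
\omega(x)\doteq\exp\Big(-\kappa\sqrt{1+(x-x_0)^2}\Big),\qquad
|\omega'|\le\kappa\omega,\qquad|\omega''|\le\omega .
\]
We omit the superscript $\ve$ in this subsection.

\begin{theorem}\label{th:visc}
Problem \eqref{visc} has a global smooth solution with $h>0$, and
\begin{equation}\label{energy}
\sup_{t\le T}\int\omega\,(s^2+h\log_+h)\,dx+
\int_0^T\!\!\int\omega\,\big(N+\Gamma+\ve D_0[U_x]\big)\,dx\,dt\le C(T,M,\kappa).
\end{equation}
Moreover, $\ve D[U_x]$ is bounded in $\LL^1_{loc}((0,\infty)\times\R)$, uniformly
in $\ve$.
\end{theorem}

\begin{proof}
The nonlinear terms are quadratic, and $\partial_xe^{\ve t\partial_x^2}$ maps
$\LL^1$ to $\LL^2$ with norm $C_\ve t^{-3/4}$. The usual contraction and bootstrap
arguments give a smooth solution, rapidly decreasing in $x$, which exists as long
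as its $\LL^2$ norm stays bounded. By the maximum principle $h>0$, and also $q>0$
if $\bar q^\ve>0$. We first work on the interval of existence. There $h_x^2/h$ is
bounded by $2\|h_{xx}\|_\infty$, which justifies the integrations below.

\paragraph{The $\LL^1$ bound on $q$.}
Kato's inequality gives
\begin{equation}\label{kato}
(q_\pm)_t+(q_\pm h)_x=\ve(q_\pm)_{xx}-m^\ve ,
\end{equation}
where $m^\ve$ is a nonnegative measure. Integrating, we find that $m^\ve$ has
total mass at most $M$, and that
$\|q_\pm(t)\|_{\LL^1}\le\|\bar q^\ve_\pm\|_{\LL^1}$.

\paragraph{The energy bound.}
The function $h\log h+s^2/2$ is an entropy, with Hessian $D_0$ and flux
$-(1+q)h\log h-qh-h^2/2$. The source contributes $qh(\log h+1+s)$ to its balance.
To compensate for the cubic part of this term, define
\[
\varphi\doteq M+\int_{-\infty}^x(q+q_+)\,dy\ \in[0,3M].
\]
By \eqref{visc} and \eqref{kato}, $\varphi_t\le-(q+q_+)h+\ve\varphi_{xx}$. Hence
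\[
(h\varphi)_t-\big((1+q)h\varphi\big)_x\le
qh\varphi-(q+q_+)h(1+s)+\ve(h\varphi)_{xx}-2\ve(q+q_+)h_x .
\]
Since $h_x=s_x-q_x$, we have
$-2(q+q_+)h_x\le\frac12s_x^2+8q^2+(q^2+q_+^2)_x$. Set
\[
\mathcal H\doteq h\log h+\frac{s^2}2+h\varphi,\qquad
\mathcal F\doteq-(1+q)h(\log h+\varphi)-qh-\frac{h^2}2 .
\]
Adding the two balances, we obtain
\[
\mathcal H_t+\mathcal F_x+\frac\ve2D_0[U_x]\le
qh(\log h+\varphi)-q_+h(1+s)+\ve\mathcal H_{xx}+\ve(q^2+q_+^2)_x+8\ve q^2 .
\]
Here $|\mathcal H|\le CN$ and $|\mathcal F|\le|q|h\log_+h+CN$. Multiply by
$\omega$ and integrate. Since $\kappa\le1/2$,
\begin{align*}
\frac d{dt}\int\omega\mathcal H+\frac\ve2\int\omega D_0[U_x]
&\le\int\omega\Big[\Big(q+\frac{|q|}2\Big)h\log_+h-q_+hs+CN\Big]\\
&\le\int\omega\Big[CN-\frac\Gamma2\Big].
\end{align*}
In the last step we used $\frac32\log_+h\le\frac s2+C$ for $q>0$. Next, for any
$\delta>0$,
\[
N\le1+s^2+2q_-h,\qquad q_-h\le\delta\,\Gamma+e^{1/\delta}q_-,\qquad
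s^2+h\log_+h\le2(1+\mathcal H).
\]
Choose $\delta$ small and recall that $\int q_-\,dx\le M$. Gronwall's lemma then
gives \eqref{energy}.

\paragraph{Global existence.}
Let $\|\cdot\|$ denote the norm of $\LL^2(\R)$. The bound \eqref{energy} does not
depend on $x_0$, so $s$ is bounded in $\LL^2$ of every unit interval. Summing the
Sobolev inequality over such intervals gives
$\|hs\|^2\le C\|h\|(\|h\|+\|h_x\|)$. Writing $qh=hs-h^2$ in the first equation, we
get
\[
\frac12\frac d{dt}\|h\|^2+\ve\|h_x\|^2\le\|hs\|\big(\|h\|+\|h_x\|\big)
\le\frac\ve2\|h_x\|^2+C_\ve\|h\|^2 .
\]
Thus $\|h(t)\|$ and $\int_0^t\|h\|_\infty^2\,d\tau$ remain finite in finite time.
The second equation gives
$\frac d{dt}\|q\|^2\le C_\ve\|h\|_\infty^2\|q\|^2$. The solution is therefore
global.

\paragraph{The full dissipation bound.}
Let $(\hat\eta,\hat Q)$ be the entropy pair of Proposition~\ref{prop:hat} in the
Appendix. For $0\le\psi\in C_c^\infty((0,\infty)\times\R)$,
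\[
\ve\iint\psi\,\nabla^2\hat\eta[U_x]=
\iint\big[\hat\eta\,(\psi_t+\ve\psi_{xx})+\hat Q\psi_x+qh\,\hat\eta_h\psi\big]
\le C\iint_{\supp\psi}(N+\Gamma)\le C .
\]
The jump of $\hat\eta_{qq}$ at $q=0$ is harmless, because $q_x=0$ a.e. on
$\{q=0\}$. Since $D\le C(\nabla^2\hat\eta+3D_0)$, the last assertion follows from
\eqref{energy}.
\end{proof}

\subsection{Convergence to a global weak solution}\label{ss:lim}

We now prove Theorem~\ref{th1}. By \eqref{energy}, $U^\ve$ is bounded in
$\LL^2_{loc}([0,\infty)\times\R)$. A subsequence converges weakly to some $U$ and
generates a Young measure $\nu_{t,x}$ on $\Omega$, with $\av N<\infty$ a.e. This
means that $f(U^\ve)\rightharpoonup\av f$ in $\LL^1_{loc}$ for every continuous
$f$ such that $f(U^\ve)$ is locally equi-integrable \cite{Ball}.

\paragraph{The commutation relation.}
We use Murat's lemma and the div--curl lemma in the following combined form
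\cite{Mur,Tar}. Suppose that two sequences of vector fields in the $(t,x)$-plane
converge weakly-$*$ in $\LL^\infty$. Suppose that the divergence of each is the
sum of a sequence compact in $H^{-1}_{loc}$ and a locally bounded sequence of
measures. Then their wedge product converges weakly-$*$ to the wedge product of
the limits.

Let $(\eta,Q)\in\E$, and let $\tilde\eta=\eta-c_+q_+-c_-q_-$ be as in
Proposition~\ref{prop:pairs}(ii). The chain rule and \eqref{kato} give
\[
\eta(U^\ve)_t+Q(U^\ve)_x=\ve\,\eta(U^\ve)_{xx}-\ve\nabla^2\tilde\eta[U^\ve_x]
-(c_++c_-)m^\ve+q^\ve h^\ve\eta_h(U^\ve).
\]
By Proposition~\ref{prop:pairs}(ii) and Theorem~\ref{th:visc}, we have
$\ve\,\eta(U^\ve)_x\to0$ in $\LL^2_{loc}$, and the second term on the right is
bounded in $\LL^1_{loc}$. So is the last one, since $|\eta_h|\le C(1+h^{-1/2})$.
As $(\eta,Q)$ is bounded, it follows that \eqref{tartar} holds for a.e. $(t,x)$.
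The null set can be taken independent of $P_1,P_2$, because $\E$ is separable in
the sup norm by Proposition~\ref{prop:pairs}(i).

By Theorem~\ref{th:red}, almost every $\nu_{t,x}$ is a Dirac mass or is carried by
one axis. In either case the product of the two coordinates is constant on the
support of $\nu_{t,x}$, and it equals its value at the barycenter $U(t,x)$. Hence
$q^\ve h^\ve\to qh$ locally in measure. On $\{qh\neq0\}$ the Young measure is a
Dirac mass, so $U^\ve\to U$ locally in measure there. After a further extraction
this convergence holds a.e.

\paragraph{The limit equations.}
For $R>e$ one has
\[
|q|h\le R|q|+\frac{\Gamma}{\log R}.
\]
By \eqref{energy}, $q^\ve h^\ve$ is therefore locally equi-integrable. This
completes the proof of \eqref{conv}. Since $qh$ is the only nonlinear term in
\eqref{visc}, condition (H2) follows.

By \eqref{energy} again, the functions $U^\ve(t)$, $t\le T$, are equi-integrable
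on bounded intervals. For $\psi\in C_c^\infty(\R)$, the time derivatives of
$\int U^\ve\psi\,dx$ are equi-integrable on $[0,T]$. Ascoli's theorem shows that,
for a suitable representative, $U^\ve(t)\rightharpoonup U(t)$ in $\LL^1_{loc}$ for
every $t$. The map $t\mapsto U(t)$ is continuous in the sense of distributions,
and $U(0)=\bar U$. The first bound in \eqref{glob} follows by lower
semicontinuity.

\paragraph{Bounds uniform in time.}
Let $\Gamma_0\doteq q_+hs+q_-h$, so that $|q|h\le h+\Gamma_0$. For the viscous
solution, put $w=\int_{-\infty}^xq_+\,dy$. Then
$0\le w\le\|\bar q^\ve_+\|_{\LL^1}$ and $w_t\le-q_+h+\ve w_{xx}$. Hence
\[
(he^w)_t-\big((1+q)he^w\big)_x+e^w\Gamma_0\le\ve(he^w)_{xx}-2\ve e^wq_+h_x .
\]
Multiply by $\omega$ and integrate over $[0,t]\times\R$. Since
$q_+^2h\le\Gamma$, the Cauchy--Schwarz inequality and \eqref{energy} show that the
right side contributes $O(\sqrt\ve)$, for fixed $\kappa$ and bounded $t$. The flux
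contributes at most $\kappa\iint\omega e^w(2h+\Gamma_0)$. By Gronwall's lemma,
\[
\int\omega\,h^\ve(t)\,dx+(1-\kappa)\int_0^t\!\!\int\omega\,\Gamma_0(U^\ve)
\le e^{2\kappa t}\Big(\|\bar h^\ve\|_{\LL^1}\exp\|\bar q^\ve_+\|_{\LL^1}+O(\sqrt\ve)\Big).
\]
We let $\ve\to0$, using \eqref{conv}, Fatou's lemma and the fact that $\Gamma_0$
vanishes on the axes. We then let $\kappa\to0$, and find
\[
\|h(t)\|_{\LL^1}+\int_0^t\!\!\int\Gamma_0(U)\le K .
\]
In particular $\iint q_-h\le K$, and $qh\in\LL^1([0,t]\times\R)$. We may now
integrate the first equation of \eqref{sys}, which gives
\[
\int_0^t\!\!\int q_+h=\|h(t)\|_{\LL^1}-\|\bar h\|_{\LL^1}+\int_0^t\!\!\int q_-h\le K .
\]
This proves \eqref{glob} and (H1), and completes the proof of
Theorem~\ref{th1}.\qed

\subsection{Entropy solutions in the erosion regime}\label{ss:ero}

We prove Theorem~\ref{th2}. Now $U^\ve$ takes values in $\Omega_+$. The main point
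is that $\nu_{t,x}$ gives no mass to the axes.

Use \eqref{pair} with $G(\xi)=ke^{-k\xi}$, $k>0$, and $j\in\{+,0\}$. On $\Omega_+$
the integrals converge rapidly, and the verification of \eqref{ent} in the
Appendix applies unchanged. For $j=+$ we have $0\le\eta\le1$ and
$0\le Q\le\min\{1,h\eta\}$. For $j=0$, the identity
$\int G(\Theta)\Theta'd\theta=0$ shows that $(\eta,-Q-\eta)$ is obtained from the
pair with $j=+$ by exchanging $h$ and $q$. Both pairs are thus bounded and
continuous on the closed quadrant.

Since $G$ is convex and decreasing, $\eta$ is convex and $qh\,\eta_h\le0$. Hence
$\eta(U^\ve)_t+Q(U^\ve)_x\le\ve\,\eta(U^\ve)_{xx}$. In the limit,
\begin{equation}\label{mv}
\iint\big[\av\eta\psi_t+\av Q\psi_x\big]dx\,dt+\int\eta(\bar U)\psi(0,x)\,dx\ge0
\end{equation}
for every Lipschitz function $\psi\ge0$ with compact support.

Take $j=+$ and let $k\to\infty$. If $q>0$, then $\eta\le e^{-kq}\to0$. If $q=0$,
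then $(\eta,Q)\to(1,h)/(1+h)$. Since $\bar q>0$ a.e., \eqref{mv} becomes
\[
\iint\big[\rho\,\psi_t+\rho_1\psi_x\big]dx\,dt\ge0,\qquad
\rho\doteq\Big\langle\frac{\mathbf 1_{\{q=0\}}}{1+h}\Big\rangle,\qquad
0\le\rho_1\le h(t,x).
\]
Choose $\psi=(T-t)_+\chi(x/R)$, where $\chi\ge0$ is a cutoff function equal to $1$
on $[-1,1]$. By \eqref{glob}, $\int_0^T\!\int_{-R}^R\rho\le CT^2K/R$. Letting
$R\to\infty$ gives $\rho=0$ a.e.

For $j=0$ we obtain in the same way
\[
\iint\big[\rho\,(\psi_t-\psi_x)-\rho_1\psi_x\big]dx\,dt\ge0,\qquad
\rho\doteq\Big\langle\frac{\mathbf 1_{\{h=0\}}}{1+q}\Big\rangle,\qquad
0\le\rho_1\le q(t,x).
\]
The choice $\psi=(T-t)_+\chi((x+t)/R)$ again gives $\rho=0$ a.e.

By Theorem~\ref{th:red}, almost every $\nu_{t,x}$ is a Dirac mass at a point of
$\Omega_+$. So $h,q>0$ and $U^\ve\to U$ a.e. The $\LL^2_{loc}$ bound gives
convergence in $\LL^r_{loc}$ for $r<2$. Finally, for a pair as in the theorem,
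\[
\eta(U^\ve)_t+Q(U^\ve)_x\le\ve\,\eta(U^\ve)_{xx}+q^\ve h^\ve\eta_h(U^\ve).
\]
The functions $(1+h^\ve)(1+q^\ve)$ are locally equi-integrable, and so are their
initial values. Vitali's theorem yields \eqref{entineq}.\qed

\appendix
\section{Properties of the entropies}

We first prove Proposition~\ref{prop:pairs}. We then construct the additional
entropy used in Subsection~\ref{ss:visc}.

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
For $U\in\Omega_+\cup\Omega_-$ we have $|\Theta|\to\infty$ at both ends of $\I_j$,
locally uniformly in $U$. So we may differentiate \eqref{pair} and integrate by
parts. By \eqref{ids},
\begin{align*}
Q_q&=h\int G'\alpha'\beta=h\int G'(\beta-\alpha),\\
Q_h&=\int G'\alpha\,(h\alpha'-\Theta')=-\int G'\big(\alpha+q(\alpha-\beta)\big).
\end{align*}
These are the equations \eqref{ent}.

\paragraph{Uniform bounds.}
Let $h>0$ and $J=\{\theta\in\I_j:|\Theta|\le R\}$. We claim that
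\begin{equation}\label{key}
\int_J\big(1+h|\alpha'|+|q\beta'|\big)\,d\theta\le C_R .
\end{equation}
By \eqref{dTheta}, $\Theta$ has at most one critical point, so
$\int_J|\Theta'|\le4R$. There are three cases.

If $j=\pm$ and $\pm q\le0$, the integrand in \eqref{key} equals $\Theta'$.

If $j=\pm$ and $\pm q>0$, the three terms of $\Theta$ are positive. On $J$ we then
have $\theta\le R$ and $h\alpha\le R$, so $\int_J(1+h\alpha')\le2R$. The remaining
term satisfies $|q\beta'|\le|\Theta'|+1+h\alpha'$. The case $j=0$, $q\ge0$ is the
same, with the roles of $h$ and $q$ exchanged.

If $j=0$ and $q<0$, then
\begin{equation}\label{n}
\Theta'=1-n,\qquad n\doteq h\csch^2\theta+|q|\sech^2\theta,\qquad
-n'\ge2n\tanh\theta .
\end{equation}
The set where $\frac12\le n\le2$ is thus an interval whose length is bounded by
an absolute constant. Outside it, $1+n\le3|\Theta'|$. This proves \eqref{key},
and with it the bound on $|\eta|+|Q|$.

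\paragraph{Bounds on the derivatives.}
By \eqref{key} and the Cauchy--Schwarz inequality, both quantities in (ii) are
bounded by the value on $v$ of the form
$C\int_J(\alpha\,dh+\beta\,dq)^2d\theta$.

For $j=0$ we have $\beta\le1$ and $(\alpha-\beta)^2\le|\alpha'|$. So the integrand
is at most $2\,ds^2+2|\alpha'|\,dh^2$, and the integral is at most $CD_0$. This
pair is smooth on all of $\{h>0\}$.

For $j=+$ we have $\alpha\le1$ and $(\beta-\alpha)^2\le|\beta'|$. For $j=-$ we
have $\alpha^2\le\alpha'$ and $\beta^2\le\beta'$. In both cases
\begin{equation}\label{square}
(\alpha\,dh+\beta\,dq)^2\le2\,ds^2+2\alpha'\,dh^2+2|\beta'|\,dq^2 .
\end{equation}
The integral is then at most $C(D_0+dq^2/|q|)$. Choose $0<r\le1$ such that
$\supp G\subset\{2r\le|\xi|\le R\}$. We have proved the estimate in (ii) except in
the region $(1+h)|q|<r^2/4$.

In that region we use the variable $y=\alpha(\theta)$. For $j=\pm$ we have
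\[
\Theta=\theta(y)+hy\pm\frac qy,\qquad d\theta=\frac{dy}{1\mp y^2}.
\]
Let $y_0=r/(2+2h)$. For $y\le y_0$ we have $0\le\theta(y)+hy\le r$. Also
$|q|/y_0<r/2$, so $G(\Theta)$ vanishes near $y=y_0$. Split $\eta=\eta^>+\eta^<$
according to whether $y>y_0$ or $y<y_0$.

The function $\eta^>$ is smooth across $q=0$. It satisfies the estimate in (ii) by
\eqref{key} and \eqref{square}, because
$\int_{y>y_0}|\beta'|\,d\theta\le1/y_0\le C(1+h)$.

In $\eta^<$ only the values with $r\le|q|/y\le R+r$ contribute. The substitution
$y=|q|z$ gives $\eta^<=|q|\,\Phi_{\sgn q}(|q|,h|q|)$, where for $\sigma=\pm1$
\[
\Phi_\sigma(A,B)\doteq\int_{1/(R+r)}^{1/r}
G\Big(\theta(Az)+Bz\pm\frac\sigma z\Big)\frac{dz}{1\mp A^2z^2}.
\]
The functions $\Phi_\sigma$ are smooth on $[0,r^2/4]^2$. It follows that
$\nabla\eta^<$, $\eta^<_{hh}$ and $\eta^<_{hq}$ are bounded, and that
$|\eta^<_{qq}|\le C(1+h)$. In this region $dh^2+(1+h)dq^2\le3D$, so the estimate in
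(ii) holds. As $\sigma q\downarrow0$, the gradient of $\eta^<$ tends to the
constant vector $(0,\sigma\Phi_\sigma(0,0))$. We may therefore take
$c_\sigma=\Phi_\sigma(0,0)$. The same splitting shows that $Q$ is continuous
across $q=0$, and smooth from either side. This proves (ii).

\paragraph{Values on the axes.}
By (ii) and \eqref{ent}, on bounded sets we have $|Q_h|\le Ch^{-1/2}$ and
$|Q_q|\le Ch^{1/2}$. Hence $Q$ extends continuously to $\{h=0\}$ and is constant
there. For bounded $U$ the set $J$ is uniformly bounded, so $\eta$ is continuous
on $\Omega$ by dominated convergence. On $\{q=0,\ h>0\}$ we have
$Q+\eta=\int G(\Theta)\Theta'd\theta$. This equals $\int_0^\infty G$ if $j=\pm$,
and $0$ if $j=0$. The proof of (i) is complete.

\paragraph{Oscillatory integrals.}
For (iii) we may assume that $\supp\phi$ lies in a compact interval whose distance
from $\Sigma_j$ is at least $r\in(0,1]$. Let $J$ now be the preimage of this
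interval under $\Theta$. We claim that on $J$, uniformly in $U$,
\begin{equation}\label{vdc}
|\Theta'|\le\tfrac12\ \Longrightarrow\ \Theta''\ge c>0,
\qquad\text{and}\qquad|\Lambda|\le CN .
\end{equation}
To prove the implication, assume that $|\Theta'|\le\frac12$.
\begin{itemize}
\item Let $j=+$, $q>0$. Then $q\csch^2\theta\ge\frac12+h\sech^2\theta$, and so
\[
\Theta''=2q\coth\theta\csch^2\theta-2h\tanh\theta\sech^2\theta\ge1 .
\]
The case $j=0$, $q>0$ is symmetric.
\item Let $j=-$, $q<0$. Then $|q|/\sin^2\theta\ge\frac12$, and so
$\Theta''\ge2h\tan\theta+(|q|+\frac12)\cot\theta$. Since
$\frac\pi2-\theta\le\cot\theta$, we get $r\le|\Theta-\frac\pi2|\le2\Theta''$.
\item Let $j=0$, $q<0$. Then $\frac12\le n\le\frac32$ in \eqref{n}, and so
$\Theta''\ge\tanh\theta$. The inequality
$r\le|\Theta|\le\theta+n\sinh\theta\cosh\theta$ bounds $\theta$ from below.
\end{itemize}

To bound $\Lambda$, note that $|\lambda'|=2|\lambda(1+\lambda)|^{1/2}$ and
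$|a|+b\le C\sqrt N$. If $q>0$, then $\lambda$ and $\mu$ lie on opposite sides of
the interval $[-1,0]$, and $|\Lambda|\le2|\mu|$. If $q<0$, then $\lambda$ and
$\mu$ have opposite signs. With $z=|\lambda|^{1/2}$, this gives
\[
|\Lambda|\le2\,|1+\mu|\,(1+z)\min\Big\{\frac1z,\frac z{|\mu|}\Big\}.
\]
If $z\ge r/(4+4|q|)$, the first entry of the minimum gives $|\Lambda|\le CN$.
Otherwise $z\le\frac12$. The distance of $\Theta$ from $\pi/2$ (for $j=-$) or from
$0$ (for $j=0$) is then at most $2(1+|q|)z+2h/z$. Since this distance is at least
$r$, we get $z\le4h/r=4|a|b/r$. The second entry now gives $|\Lambda|\le CN$. This
proves \eqref{vdc}.

The functions $\Theta'$, $\Theta''$ and $\Lambda'$ are rational in
$\alpha(\theta)$, with degrees bounded independently of $U$. So $J$ splits into a
bounded number of intervals, on each of which $\Theta$, $\Theta'$ and $\Lambda$
are monotone, and either $|\Theta'|\ge\frac12$ or $\Theta''\ge c$. On such an
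interval van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives, for any
smooth amplitude $f$ and $k\ge1$,
\[
\Big|\int f\,e^{ik\Theta}d\theta\Big|\le Ck^{-1/2}\Big(\sup|f|+\int|f'|\,d\theta\Big).
\]
The choices $f=\phi(\Theta)$ and $f=\phi(\Theta)\Lambda$ prove (iii).
\end{proof}

\begin{proposition}\label{prop:hat}
There is a $C^1$ entropy pair $(\hat\eta,\hat Q)$ on $\{h>0\}$, smooth up to $q=0$
from either side, such that
\[
|\hat\eta|\le CN,\qquad|\hat Q|\le C(N+\Gamma),\qquad qh\,\hat\eta_h\le\Gamma,\qquad
D\le C\big(\nabla^2\hat\eta+3D_0\big).
\]
\end{proposition}

\begin{proof}
For $q>0$ take $j=-$ and $S=\sin$. For $q<0$ take $j=+$ and $S=\sinh$. By (P1)
there is a unique $\theta=\theta(U)$ with $\Theta_j(\theta;U)=-1$. With
$y=\alpha(\theta)$, this equation reads
\begin{equation}\label{root}
|q|=y\,(1+\theta+hy).
\end{equation}
Thus $\theta$ is a smooth function of $(h,|q|)$ up to $q=0$, where it vanishes.
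Put $A=\int_0^\theta\alpha$ and $L=\log(1+\theta+hy)$, and define
\[
\hat\eta\doteq|q|\log\frac{|q|}{S(\theta)}-|q|+\theta+\frac{\theta^2}2+hA,\qquad
\hat Q\doteq h\,\sgn(q)\int_0^qL(h,q')\,dq' .
\]
The partial derivative of the first expression with respect to $\theta$ is
$1+\Theta$, which vanishes at $\theta(U)$. Hence
\[
\hat\eta_h=A,\qquad\hat\eta_q=A+\sgn(q)L,\qquad
\nabla^2\hat\eta=\frac{dq^2}{|q|}-\frac{(\alpha\,dh+\beta\,dq)^2}{\Theta'} .
\]
The pair is smooth up to $q=0$ from either side, and it vanishes there together
with its first derivatives.

The compatibility condition for \eqref{ent} is
$h\eta_{hh}-(1+s)\eta_{hq}+q\eta_{qq}=0$. By \eqref{ids},
\[
h\alpha^2-(1+s)\alpha\beta+q\beta^2=-\alpha\beta\,\Theta'=\sgn(q)\,\Theta' ,
\]
so $\hat\eta$ satisfies this condition. Integrating the second equation of
\eqref{ent} from $q=0$ shows that its flux is $\hat Q$.

\paragraph{Growth.}
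From \eqref{root} we get $\theta\le(1+\theta)y\le|q|$, then
$0\le A\le\theta y\le|q|$, and also $hy\le\sqrt{h|q|}$. Hence
$0\le L\le C\log(2+h+|q|)$. It follows that $|\hat\eta|\le CN$ and
$qh\,\hat\eta_h\le q_+^2h\le\Gamma$, and that
$|\hat Q|\le C|q|h\log(2+h+|q|)$.

The last quantity is at most $C(N+\Gamma)$. This is clear for $q>0$. If $q<0$ and
$|q|\le(2+h)^2$, the logarithm is at most $C(1+\log_+h)$. If $|q|>(2+h)^2$, then
$h\le|q|^{1/2}$ and the quantity is at most $CN$.

\paragraph{Lower bound on the Hessian.}
Let $Y=(1+h)y^2/2$. For $j=\pm$ we have
$\Theta'=1+(1\mp y^2)(h+|q|/y^2)$. The Cauchy--Schwarz inequality gives, for $j=+$
and $j=-$ respectively,
\begin{align*}
\Big(y\,ds+\frac{1-y^2}y\,dq\Big)^2
&\le\Big(\frac{y^2}2+\frac{(1-y^2)^2(|q|+Y)}{y^2}\Big)
\Big(2\,ds^2+\frac{dq^2}{|q|+Y}\Big),\\
\Big(y\,dh-\frac{dq}y\Big)^2
&\le\Big(hy^2+\frac{|q|+Y}{y^2}\Big)\Big(\frac{dh^2}h+\frac{dq^2}{|q|+Y}\Big).
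\end{align*}
In each line the left side is $(\alpha\,dh+\beta\,dq)^2$, and the first factor on
the right is at most $\Theta'$. Therefore
\[
\nabla^2\hat\eta+2D_0\ \ge\ \frac{Y}{|q|(|q|+Y)}\,dq^2 .
\]
If $Y\ge|q|/8$, the coefficient of $dq^2$ is at least $1/(9|q|)$.

Suppose that $Y<|q|/8$ and $\theta\le2y$. Then \eqref{root} gives $|q|\le y+4Y$, so
$y\ge|q|/2$. The coefficient is now at least $(1+h)/9$.

Suppose finally that $Y<|q|/8$ and $\theta>2y$. This forces $y>\frac12$, and hence
$|q|>1+h$. Then $dq^2/|q|\le2D_0$.

In all three cases $D\le C(\nabla^2\hat\eta+3D_0)$.
\end{proof}

\end{document}
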